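\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ind}{\mathbf{1}_}
\newcommand{\eps}{\varepsilon}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}

\title[Tails of perpetuities]{A short proof of the Damek--Ko{\l}odziejek theorem on tails of perpetuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R\stackrel{d}{=}AR+B$, where $A\geq0$, $\E A^\a=1$, the right tail of $B$ is regularly varying with index $-\a$, and $\E B_+^\a=\infty$. Damek and Ko{\l}odziejek found the asymptotics of $\P(R>x)$ by means of a new renewal theorem. We give a short proof which is based on a single truncated moment and uses no renewal theorem. It shows that their mixed moment condition on $(A,B)$ can be dropped. The same argument covers the extremal recursion and the related Lipschitz iterations.
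\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results and motivation}
Let $(A_n,B_n)_{n\geq1}$ be independent copies of a random pair $(A,B)$ with $A\geq0$. Consider the affine and the extremal recursion
\begin{equation}\label{rec}
X_n=A_nX_{n-1}+B_n,\qquad X_n=\max\{A_nX_{n-1},B_n\}.
\end{equation}
Their stationary solutions $R$ and $R_{\max}$ satisfy
\begin{equation}\label{fix}
R\stackrel{d}{=}AR+B,\qquad R_{\max}\stackrel{d}{=}\max\{AR_{\max},B\},
\end{equation}
where $R$ and $R_{\max}$ are independent of $(A,B)$. A heavy tail of $R$ is usually caused by only one of the two coefficients. Damek and Ko{\l}odziejek \cite{DK20} settled the boundary case, in which both matter. The purpose of this note is to prove their main result by a short and elementary argument.

\subsection{Perpetuities}
We write $u_\pm=\max\{\pm u,0\}$, and $f(x)\sim g(x)$ means that $f(x)/g(x)\to1$ as $x\to\infty$. The convention $0\log 0=0$ is in force.

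\begin{theorem}\label{main}
Let $\a>0$ and assume that
\begin{itemize}
\item[\rm(A-1)] $A\geq0$ a.s., and conditionally on $A>0$ the law of $\log A$ is non-arithmetic;
\item[\rm(A-2)] $\E A^\a=1$ and $\rho:=\E A^\a\log A<\infty$;
\item[\rm(B-1)] the function $L(x):=x^\a\P(B>x)$ varies slowly, $\E B_+^\a=\infty$, and $\E B_-^{\gamma}<\infty$ whenever $0<\gamma<\a$.
\end{itemize}
Then
\begin{equation}\label{goal}
x^\a\P(R>x)\sim\frac{\widetilde L(x)}{\rho},\qquad\mbox{where}\quad \widetilde L(x)=\int_0^x\frac{L(t)}{t}\,\dd t.
\end{equation}
The same holds with $R_{\max}$ in place of $R$.
\end{theorem}

For $R$ this is \cite[Theorem 1.1]{DK20}, and for $R_{\max}$ see \cite[Theorem 4.2(i)]{DK18}. Both papers assume in addition that
\begin{equation}\label{mixed}
\E A^\eta B_+^{\a-\eta}<\infty\quad\mbox{for some }\eta\in(0,\a),
\end{equation}
with $\eta\leq1$ in \cite{DK20}. We do not need this condition, and it does not follow from the others. For example, let $A$ satisfy (A-1) and (A-2) with $\P(A>t)\sim c\,t^{-\a}(\log t)^{-3}$, and put $B=A\exp\sqrt{\log^+A}$. Then (B-1) holds, but \eqref{mixed} fails for every $\eta$. Results on the left tail of $R$ are obtained by applying the theorem to $(A,-B)$.

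The idea of the proof is to test \eqref{fix} against the function
\[
h_x(u)=\min\{u_+^\a,\,(xu_+)^{\a/2}\}
\]
and to study $D(x)=\E h_x(R)-\E h_x(AR)$. Since $h_x$ is a minimum of two powers, one sees at once that $D(x)$ controls the tail of $R$. On the other hand, \eqref{fix} shows that $D(x)$ equals $\E h_x(B)$ up to an error, and this control is strong enough to absorb the error. Hence $D(x)\sim\E h_x(B)\sim\a\widetilde L(x)$. A compactness argument then gives $x^\a\P(R>x)\sim D(x)/(\a\rho)$.

\subsection{Previous results on perpetuities}
If (A-1) and (A-2) hold and $\E|B|^\a<\infty$, then $x^\a\P(R>x)$ has a finite limit \cite{Kes73,Gri75,Gol91}. If $\E A^\a<1$, $\E A^{\a+\eps}<\infty$ and the tail of $B$ is regularly varying with index $-\a$, then $\P(R>x)$ is asymptotically proportional to $\P(B>x)$ \cite{Gri75,Gre94}. Theorem \ref{main} lies between these two results.

The only earlier proof of \eqref{goal} known to us is that of \cite{DK20}. There the indicator of a half-line is smoothed, and the smoothed tail is written as an integral against a renewal measure. One part of this integral is handled by a direct Riemann integrability estimate and the key renewal theorem on the whole line. The estimate \cite[Proposition 4.3]{DK20} assumes \eqref{mixed} with $|B|$ in place of $B_+$. The other part requires a new renewal theorem \cite[Theorem 3.1]{DK20}, which rests on Blackwell's theorem, Stone's bound for the left tail of the renewal measure and Potter's bounds. None of these steps appears below. Beyond basic probability we quote only Karamata's theorem and Helly's selection theorem.

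Several of our ingredients are old. The comparison of $R$ with $AR$, together with the tilted law \eqref{defZ}, is the basis of the method of Grincevi\v{c}ius and Goldie, and $D(x)/(\a\rho)$ is a truncated form of Goldie's constant $\E[(AR+B)_+^\a-(AR)_+^\a]/(\a\rho)$ from \cite{Gol91}. Splitting off the contribution of $B$ is taken from \cite{DK18,DK20}, and Lemma \ref{three} is a relative of an inequality in the proof of \cite[Proposition 4.3]{DK20}. Helly's theorem followed by the Choquet--Deny lemma is the device by which Feller proves the renewal theorem \cite[Chapter XI]{Fel71}. Limits of dilated invariant measures have also been used for the affine recursion with $\E\log A=0$, see \cite{BBE97,BBD12}. What we add is the choice of $h_x$, the inequality \eqref{apriori} and the absorption argument that it permits.

\subsection{Lipschitz iterations}
Theorem \ref{main} yields Theorems 1.3 and 1.4 of \cite{DK20}, again without \eqref{mixed}, by the comparison used in that paper. Let $\Psi$ be a random Lipschitz map of $\R$ and let $\Psi_n$ be its independent copies. Assume that $\Psi_n\circ\dots\circ\Psi_1(0)$ converges in law to $X$, as it does under the usual contraction hypotheses.

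\begin{corollary}
Assume {\rm(A-1)} and {\rm(A-2)}, and let $B$ and $B_*$ satisfy {\rm(B-1)} with functions $L$ and $L_*$. Suppose that one of the following holds a.s.:
\begin{align*}
Ax+B_*&\leq\Psi(x)\leq Ax+B\quad\mbox{for all }x\in\R,\\
\max\{Ax,B_*\}&\leq\Psi(x)\leq Ax+B\quad\mbox{for all }x\geq0.
\end{align*}
Then, as $x\to\infty$,
\[
(1-o(1))\,\widetilde L_*(x)\leq\rho\,x^\a\P(X>x)\leq(1+o(1))\,\widetilde L(x).
\]
\end{corollary}

Indeed, iterate the three maps starting from $0$. The two outer maps are non-decreasing, so by induction the three sequences remain ordered (and non-negative in the second case). Stochastic order is preserved under convergence in law, and Theorem \ref{main} applies to the two outer limits.

\subsection{Structure of the paper}
Section \ref{prelim} collects standard facts. In Section \ref{tauber} we introduce the truncated moments and state a Tauberian theorem for them. Theorem \ref{main} is proved in Section \ref{perp}, and the Tauberian theorem in Section \ref{last}. The further results of \cite{DK20}, on second order terms and on signed $A$, are not treated here.

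\section{Preliminaries}\label{prelim}

\subsection{Regular variation}
A measurable $L\colon(0,\infty)\to(0,\infty)$ varies slowly if $L(\lambda x)\sim L(x)$ for each $\lambda>0$. For the function $L$ of (B-1) and any $\delta>0$, Karamata's theorem \cite[Propositions 1.5.9a and 1.5.10]{BGT89} says that $\widetilde L$ varies slowly and
\begin{equation}\label{karamata}
\delta x^\delta\int_x^\infty t^{-\delta-1}L(t)\,\dd t\sim L(x)=o(\widetilde L(x)).
\end{equation}
In particular these integrals converge, so (B-1) gives $\E|B|^\gamma<\infty$ for $0<\gamma<\a$.

\subsection{Consequences of the assumptions}\label{conseq}
From now on (A-1) and (A-2) hold, and
\[
\b=\a/2,\qquad m=\E A^\b.
\]
The variable $A$ is not constant, so Jensen's inequality gives $m<1$ and $\rho>0$. Let $Z$ be a random variable with law
\begin{equation}\label{defZ}
\P(Z\in\cdot)=\E A^\a\Ind{\{A>0,\ \log A\in\cdot\}}.
\end{equation}
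This law is non-arithmetic, that is, it is not concentrated on $d\Z$ for any $d>0$. Moreover $\E|Z|<\infty$, $\E Z=\rho$ and $\E e^{-\b Z}=m$.

Assume (B-1), and put $\Pi_0=1$ and $\Pi_n=A_1\cdots A_n$. Since $\E\Pi_n^\b=m^n$, we have $\Pi_n\to0$ a.s. Also $\E|\Pi_{n-1}B_n|^\b=m^{n-1}\E|B|^\b$, so $\sum_n\Pi_{n-1}|B_n|$ has a finite moment of order $\b$, by subadditivity if $\b\leq1$ and by Minkowski's inequality otherwise. Composing the maps in reverse order, we see that from any starting point the recursions \eqref{rec} converge in law to
\[
\sum_{n\geq1}\Pi_{n-1}B_n\qquad\mbox{and}\qquad\sup_{n\geq1}\Pi_{n-1}(B_n)_+.
\]
Thus the solutions of \eqref{fix} are unique in law and have finite moments of order $\b$.

\subsection{The Choquet--Deny lemma}
The next lemma is classical \cite{CD60}. For completeness we recall a well-known martingale proof.

\begin{lemma}\label{CD}
If $\varphi\colon\R\to\R$ is bounded and continuous and $\varphi(s)=\E\varphi(s-Z)$ for all $s$, then $\varphi$ is constant.
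\end{lemma}

\begin{proof}
Let $S_n$ be a random walk with steps distributed as $Z$. For all $s$ and $z$ we have $\varphi(s-z)-\varphi(s)=\E[\varphi(s-S_n-z)-\varphi(s-S_n)]$. By Jensen's inequality,
\[
\E\big(\varphi(s-Z)-\varphi(s)\big)^2\leq\E\big(\varphi(s-S_{n+1})-\varphi(s-S_n)\big)^2.
\]
The right side tends to $0$, because $\varphi(s-S_n)$ is a bounded martingale. Hence every point of the support of $Z$ is a period of $\varphi$. The periods form a closed subgroup of $\R$ which lies in no $d\Z$, so this subgroup is $\R$.
\end{proof}

\section{Tauberian Theorem}\label{tauber}

For $x>0$ and $u\in\R$ let
\begin{equation}\label{defh}
h_x(u)=\min\{u_+^\a,\,x^\b u_+^\b\}=\b\int_0^x y^{\b-1}u_+^\b\Ind{\{u>y\}}\,\dd y.
\end{equation}
This function is non-decreasing in $x$ and in $u$. It satisfies $h_x(au)=a^\a h_{x/a}(u)$ for $a>0$, and
\begin{equation}\label{scale}
\min\{a^\a,a^\b\}\,h_x(u)\leq h_x(au)\leq\max\{a^\a,a^\b\}\,h_x(u),\qquad a\geq0.
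\end{equation}
Let $X$ be any random variable which is independent of $A$ and has $\E X_+^\b<\infty$. Define
\[
T(x)=x^\b\,\E X_+^\b\Ind{\{X>x\}},\qquad D(x)=\E h_x(X)-\E h_x(AX).
\]
Below, integrals are oriented: $\int_a^b=-\int_b^a$.

\begin{lemma}\label{basic}
For every $x>0$,
\begin{align}
D(x)&\geq(1-m)\,T(x),\label{apriori}\\
D(x)&=\b\,\E\int_{-Z}^0T(xe^t)\,\dd t.\label{average}
\end{align}
\end{lemma}

\begin{proof}
The expectation of a minimum is at most the minimum of the expectations, so
\[
\E h_x(Au)\leq\min\{u_+^\a,\,m\,x^\b u_+^\b\}.
\]
Thus $h_x(u)-\E h_x(Au)$ is non-negative for all $u$, and it is at least $(1-m)x^\b u^\b$ for $u>x$. Integrating with respect to the law of $X$ gives \eqref{apriori}.

By \eqref{defh}, the function $H(x)=\E h_x(X)$ equals $\b\int_0^xT(y)y^{-1}\dd y$. Furthermore,
\[
\E h_x(AX)=\E A^\a H(x/A)\Ind{\{A>0\}}=\E H(xe^{-Z}).
\]
Hence $D(x)=\E[H(x)-H(xe^{-Z})]$, which is \eqref{average}.
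\end{proof}

\begin{theorem}\label{taub}
Assume {\rm(A-1)} and {\rm(A-2)}, and let $X$ be as above. If $D(x)\sim\ell(x)$ for a non-decreasing slowly varying function $\ell$, then
\[
x^\a\P(X>x)\sim\frac{\ell(x)}{\a\rho}.
\]
\end{theorem}

The proof, which does not involve $B$, is given in Section \ref{last}.

\section{Perpetuities}\label{perp}

In this section $T$ and $D$ correspond to $X=R$ or $X=R_{\max}$, taken independent of $(A,B)$. We put
\[
\ell(x)=\E h_x(B).
\]
As $x\to\infty$, this function increases to $\E B_+^\a=\infty$.

\begin{theorem}\label{Dl}
Under {\rm(A-1)}, {\rm(A-2)} and {\rm(B-1)} we have $D(x)\sim\ell(x)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{karamata},
\[
\ell(x)=\int_0^\infty h_x'(t)\,\P(B>t)\,\dd t=\a\widetilde L(x)+\b x^\b\int_x^\infty t^{-\b-1}L(t)\,\dd t\sim\a\widetilde L(x).
\]
In particular $\ell$ varies slowly. Theorems \ref{Dl} and \ref{taub} now give \eqref{goal}.
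\end{proof}

For Theorem \ref{Dl} we need one elementary inequality. Let
\[
q_x(u,v)=h_x(u)\min\{1,|v|/u\}\quad\mbox{for }u>0,\qquad q_x(u,v)=0\quad\mbox{for }u\leq0.
\]

\begin{lemma}\label{three}
There is $c=c(\a)$ such that for all $x>0$ and $u,v\in\R$,
\[
|h_x(u+v)-h_x(u)-h_x(v)|\leq c\,\big(q_x(u,v)+q_x(v,u)\big).
\]
The same is true with $\max\{u,v\}$ in place of $u+v$.
\end{lemma}

\begin{proof}
Choose $c\geq1$ so that $|(1+s)^\a-1|\leq c|s|$ for $|s|\leq1$. By symmetry we may assume $|v|\leq|u|$, and then $h_x(v)=q_x(v,u)$. If $u\leq0$, then $h_x(u+v)=h_x(u)=0$. If $u>0$, then \eqref{scale} with $a=1+v/u$ gives
\[
|h_x(u+v)-h_x(u)|\leq|a^\a-1|\,h_x(u)\leq c\,q_x(u,v).
\]
For the maximum, the left side equals $\min\{h_x(u),h_x(v)\}\leq q_x(v,u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dl}]
Let $M(x)=\sup_{0<y\leq x}T(y)$. It is finite, being at most $x^\b\E X_+^\b$. We claim that for every $\eps>0$ there is $C_\eps<\infty$ such that
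\begin{equation}\label{claim}
|D(x)-\ell(x)|\leq\eps\big(\ell(x)+M(x)\big)+C_\eps,\qquad x>0.
\end{equation}
This suffices. Indeed, $\ell$ and $M$ are non-decreasing, so \eqref{apriori} and \eqref{claim} give
\[
(1-m)M(x)\leq\sup_{0<y\leq x}D(y)\leq(1+\eps)\ell(x)+\eps M(x)+C_\eps.
\]
Taking $\eps=(1-m)/2$ and recalling that $\ell(x)\to\infty$, we get $M(x)=O(\ell(x))$. Then \eqref{claim} with arbitrary $\eps$ shows that $D(x)\sim\ell(x)$.

It remains to prove \eqref{claim}. By \eqref{fix} and Lemma \ref{three},
\begin{equation}\label{two}
|D(x)-\ell(x)|\leq c\,\E q_x(B,AX)+c\,\E q_x(AX,B).
\end{equation}
Fix an integer $n\geq0$ and put $K=2^n$.

\emph{The first term.} We always have $q_x(B,AX)\leq h_x(B)$, and this is at most $K^{2\a}A^\a$ if $B\leq K^2A$. If $B>K^2A$ and $|X|\leq K$, then $q_x(B,AX)\leq h_x(B)/K$. Since $X$ and $B$ are independent, it follows that
\begin{equation}\label{first}
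\E q_x(B,AX)\leq K^{2\a}+\big(K^{-1}+\P(|X|>K)\big)\,\ell(x).
\end{equation}

\emph{The second term.} If $X\leq K$, then $q_x(AX,B)\leq K^\a A^\a$. On the event $E_k=\{2^k<X\leq2^{k+1}\}$, inequality \eqref{scale} gives $q_x(AX,B)\leq W_k\,h_x(X)$, where
\[
W_k=\max\{A^\a,A^\b\}\min\{1,2^{-k}|B|/A\}
\]
and $W_k=0$ if $A=0$. Put $y=\min\{2^k,x\}$. On $E_k$ we have $X>y$ and $h_x(X)\leq(2y)^\b X^\b$, so $\E h_x(X)\Ind{E_k}\leq2^\b T(y)\leq2^\b M(x)$. Since $W_k$ is independent of $X$,
\begin{equation}\label{second}
\E q_x(AX,B)\leq K^\a+2^\b M(x)\sum_{k\geq n}\E W_k.
\end{equation}
The series converges. Indeed, on $\{A>0\}$,
\[
\sum_{k\geq0}W_k\leq\max\{A^\a,A^\b\}\Big(3+\log_2^+\frac{|B|}{A}\Big)
\]
and
\[
\max\{A^\a,A^\b\}\log^+\frac{|B|}{A}\leq
\begin{cases}
|B|^\b/\b&\mbox{if }A\leq1,\\
A^\a\log^+ A&\mbox{if }A>1,\ |B|\leq A^2,\\
|B|^\b\log^+|B|&\mbox{if }A>1,\ |B|>A^2,
\end{cases}
\]
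where all three bounds are integrable.

Thus the coefficients of $\ell(x)$ in \eqref{first} and of $M(x)$ in \eqref{second} tend to $0$ as $n\to\infty$. In view of \eqref{two}, this proves \eqref{claim}.
\end{proof}

\section{Proof of Theorem \ref{taub}}\label{last}

Put
\[
G_x(t)=\frac{\b\,T(xe^t)}{\ell(x)},\qquad t\in\R.
\]
By \eqref{apriori} and slow variation, there is $x_0$ such that $T(y)\leq2\ell(y)/(1-m)$ and $\ell(2y)\leq2^\b\ell(y)$ for $y\geq x_0$. Since $\ell$ is non-decreasing and $T$ is bounded on $(0,x_0]$, there is a constant $C$ with
\begin{equation}\label{dom}
0\leq G_x(t)\leq C(1+e^{\b t}),\qquad x\geq x_0,\ t\in\R.
\end{equation}

We first show that $G_x(t)\to1/\rho$ as $x\to\infty$, for every $t$. The functions $t\mapsto e^{-\b t}G_x(t)$ are non-increasing and, by \eqref{dom}, uniformly bounded on compact intervals. By Helly's selection theorem, every sequence tending to infinity therefore has a subsequence $(x_n)$ along which $G_{x_n}$ converges at every point. We must show that the limit $G$ is identically $1/\rho$.

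By \eqref{apriori} and slow variation, $0\leq G\leq\b/(1-m)$. Identity \eqref{average} at the point $x_ne^s$ gives
\[
\E\int_{s-Z}^sG_{x_n}(t)\,\dd t=\frac{D(x_ne^s)}{\ell(x_n)}\longrightarrow1.
\]
Dominated convergence applies on the left, by \eqref{dom} and because $\E|Z|$ and $\E e^{-\b Z}$ are finite. Hence the Lipschitz function $\Phi(s)=\int_0^sG(t)\,\dd t$ satisfies
\begin{equation}\label{poisson}
\Phi(s)-\E\Phi(s-Z)=1,\qquad s\in\R.
\end{equation}
For each $a\in\R$, Lemma \ref{CD} now applies to $\varphi(s)=\Phi(s+a)-\Phi(s)$ and gives $\Phi(s+a)=\Phi(s)+\Phi(a)$. So $\Phi$ is linear, and by \eqref{poisson} its slope is $1/\E Z=1/\rho$. Thus $G=1/\rho$ almost everywhere. Since $e^{-\b t}G(t)$ is monotone, $G=1/\rho$ everywhere, as required.

Finally, we pass from $T$ to the tail. For $u>x$ we have
\[
1=x^{-\b}u^\b-\b\int_x^uu^\b y^{-\b-1}\,\dd y.
\]
Integrating over $u>x$ with respect to the law of $X$, we obtain
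\[
\P(X>x)=x^{-\a}T(x)-\b\int_x^\infty y^{-\a-1}T(y)\,\dd y.
\]
Substitute $y=xe^t$. By \eqref{dom} and dominated convergence,
\[
\frac{x^\a\P(X>x)}{\ell(x)}=\frac{G_x(0)}{\b}-\int_0^\infty e^{-\a t}G_x(t)\,\dd t\longrightarrow\frac1\rho\Big(\frac1\b-\frac1\a\Big)=\frac1{\a\rho}.
\]
This completes the proof. \qed

\end{document}
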